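\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,booktabs,array,microtype}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm i}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\epsd}{\varepsilon_d}
\title[A common proof of two Borwein conjectures]
{A Short Common Proof of the Third and Cubic Borwein Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Ma recently proved the Third and Cubic Borwein conjectures by two separate
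analytic arguments with machine-checked estimates. We give one short
argument for both. It is valid for $n\ge500$, and its numerical
inequalities can be checked with a scientific calculator. The cancelling
residue classes are handled by subtracting a multiple of the infinite
product, the central complementary arcs by one trigonometric majorant, and
the saddle point integral by its variance alone. The cases $n\le500$ remain
a computer calculation, for which we rely on Ma's recorded runs. The much
larger calculation for $501\le n\le1749$ is no longer needed.
\end{abstract}
\maketitle

\section{The two Borwein sign patterns}\label{sec:overview}
Write $(a;q)_m=\prod_{j=0}^{m-1}(1-aq^j)$. The polynomials
\[
 S_n(q)=\frac{(q;q)_{5n}}{(q^5;q^5)_n},\qquad
 P_n(q)^3=\frac{(q;q)_{3n}^3}{(q^3;q^3)_n^3}
\]
have degrees $10n^2$ and $9n^2$. The Third and Cubic Borwein conjectures
describe the signs of their coefficients. Both are now a theorem of Ma
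\cite{Ma}, which we reprove.

\begin{theorem}\label{thm:both}
For all integers $n\ge1$ and $d\ge0$,
\begin{align*}
 [q^d]S_n(q)&\ge0\quad\text{if }5\mid d,&
 [q^d]S_n(q)&\le0\quad\text{if }5\nmid d,\\
 {}[q^d]P_n(q)^3&\ge0\quad\text{if }3\mid d,&
 [q^d]P_n(q)^3&\le0\quad\text{if }3\nmid d.
\end{align*}
\end{theorem}
\begin{proof}
These are the two cases of Corollary~\ref{cor:full}.
\end{proof}

Three devices shorten the analysis.
\begin{enumerate}
\item The difficult residue classes are those in which the infinite product
has no terms. There we may subtract any multiple of the folded infinite
product from the integrand. A suitable multiple gives every error term the
same small factor as the main term. The saddle point method then works to
within a \emph{bounded} distance of the first nonzero coefficient, and no
partition inequalities are needed.
\item For radii close to $1$, one trigonometric majorant of $\log|1-z|$
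bounds the product on the whole complementary contour.
\item We prove that the principal integral is positive without evaluating
it asymptotically. This requires no third or fourth derivatives.
\end{enumerate}
Sections~\ref{sec:edge}--\ref{sec:assembly} contain the analytic proof, and
Section~\ref{sec:exact} the finite calculation.

\section{The common analytic theorem}
Let $(p,\delta)$ be $(5,1)$ or $(3,3)$, so that $\delta(p^2-1)=24$. The two
products are
\begin{equation}\label{eq:F}
 F_n(q)=\prod_{\substack{1\le k<pn\\p\nmid k}}(1-q^k)^\delta
       =\sum_{d=0}^{N}f_d(n)q^d,\qquad N=\tfrac12\delta p(p-1)n^2.
\end{equation}
Put $\epsd=1$ for $p\mid d$ and $\epsd=-1$ for $p\nmid d$. The number of
factors is even and $p\mid N$, so $f_d(n)$ and $\epsd$ are both invariant
under $d\mapsto N-d$.

Andrews \cite{Andrews} published Borwein's three conjectures, and Wang
\cite{Wang} proved the first. Wang and Krattenthaler \cite{WK} applied the
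saddle point method directly to the product, as we do. They proved the
second conjecture and two thirds of Wang's Cubic conjecture, and they
pointed out the obstruction in the cancelling classes. The closest work is
\cite{Ma}. It treats $S_n$ for $n\ge1750$ using a Rogers--Ramanujan
dissection, partition injections and three saddle ranges. It treats $P_n^3$
for $n\ge500$ by a second argument, which uses explicit partition
asymptotics and $3582$ machine comparisons.

Several ingredients below come from \cite{Ma}: the radial function, the
folded amplitude and its trigonometric factorization, inequality
\eqref{eq:weights}, the shift of the saddle in the cancelling classes, and
the use of the eta transformation. Jiang \cite{Jiang3,Jiang5} treats higher
powers in the same framework. A corrected saddle equation and the case $p=3$
of \eqref{eq:convex} appear in \cite{Jiang3}. For $p=3$,
Lemma~\ref{lem:central-minor} is of the same kind as
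\cite[Lemmas 9.1 and 9.4]{WK}. Constructing a majorant by interpolation, as
in Lemma~\ref{lem:majorant}, is a standard idea; compare \cite{CV,CK}.
We prove everything that we use from these sources in the analytic argument.

\begin{theorem}[Analytic theorem]\label{thm:main}
Let $n\ge500$ and $0\le d\le N$. Then $\epsd f_d(n)\ge0$, or else
$\epsd f_d(n)=\varepsilon_{d'}f_{d'}(500)$ for some $d'$.
\end{theorem}

\begin{proposition}[Finite calculation]\label{prop:finite}
For $1\le n\le500$ and all $d$, one has $\epsd f_d(n)\ge0$.
\end{proposition}
\begin{proof}[Computational verification]
One multiplies out \eqref{eq:F} in integer arithmetic.
Section~\ref{sec:exact} gives a complete program. We have not run the
calculation ourselves; its outcome is recorded in \cite{Ma}.
\end{proof}

\begin{corollary}\label{cor:full}
For all $n\ge1$ and all $d$, one has $\epsd f_d(n)\ge0$.
\end{corollary}
\begin{proof}
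Combine Theorem~\ref{thm:main} with Proposition~\ref{prop:finite}.
\end{proof}

\subsection{Constants and notation}
From now on $n\ge500$. Let $\zeta=e^{2\pi\ii/p}$,
$D(X)=1+X+\dots+X^{p-1}$ and $\sinc z=(\sin z)/z$. The constants are
\[
 \begin{array}{c|cccc}
 (p,\delta)&c=\delta(1-1/p)\pi^2/6&L_0&\kappa&M\\ \hline
 (5,1)&2\pi^2/15&19&0.72&4.5\\
 (3,3)&\pi^2/3&12&1&2.25
 \end{array}
\]
In both rows $cL_0^2<476$. Put $\ell=1$ in the \emph{cancelling classes},
which are $d\equiv3,4\pmod5$ for $p=5$ and $d\equiv2\pmod3$ for $p=3$. Put
$\ell=0$ in the other classes.

We parametrize a circle by the points
\[
 q_h=\zeta^he^{-s/p},\qquad 0\le h<p,\qquad
 s=r+\ii v,\quad 0\le r\le1/L_0,\quad |v|\le\pi,
\]
and write
\[
 t=nr,\qquad x=e^{-ns},\qquad \rho=|x|=e^{-t}.
\]
In the \emph{central range} $t\le2$, put $v_0=0.7/n$. In the \emph{boundary
range} $t>2$, put $v_0=0.8r$, $L=1/r$ and $y=v/r$. The \emph{principal arc}
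is $|v|\le v_0$.

For a convex function $g$ on $[0,1]$,
\begin{equation}\label{eq:convex}
 \frac1{p-1}\sum_{a=1}^{p-1}g(a/p)\le\int_0^1g .
\end{equation}
Indeed, moving each symmetric pair of nodes outwards to the points
$(2a-1)/(2p-2)$ does not decrease the sum, and the midpoint rule
underestimates the integral.

\section{An exact reduction near the ends}\label{sec:edge}
Write $F_n=F_\infty T_n$, where
$T_n(q)=\prod_{k>pn,\,p\nmid k}(1-q^k)^{-\delta}$.

\begin{lemma}\label{lem:edge}
If $\ell=1$, then $[q^d]F_\infty=0$ and
\begin{equation}\label{eq:vanish}
 \sum_{h=0}^{p-1}\zeta^{-hd}F_\infty(\zeta^hq)=0\qquad(|q|<1).
\end{equation}
For either value of $\ell$, if $d/p\le\ell n+500$, then $f_d(n)$ is zero or
equals $f_{d'}(500)$ for some $d'\equiv d\pmod p$.
\end{lemma}
\begin{proof}
The identities of Euler and Jacobi \cite[Theorems 353 and 357]{HW} read
\[
 (q;q)_\infty=\sum_{k\in\mathbb Z}(-1)^kq^{k(3k-1)/2},\qquad
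 (q;q)_\infty^3=\sum_{k\ge0}(-1)^k(2k+1)q^{k(k+1)/2}.
\]
The first exponents are $0,1,2$ modulo $5$, and the second are $0,1$ modulo
$3$. Division by $(q^p;q^p)_\infty^\delta$ preserves residue classes. This
proves the first two claims.

Next, $T_n=1+\delta q^{pn}\sum_{p\nmid k}q^k+O(q^{2pn+2})$. If $\ell=0$ and
$d\le500p$, then $f_d(n)=[q^d]F_\infty=f_d(500)$. If $\ell=1$ and
$d-pn\le500p$, then
\[
 f_d(n)=[q^{d-pn}]\,\delta F_\infty(q)\sum_{k\ge1,\ p\nmid k}q^k .
\]
This vanishes for $d\le pn$ and depends only on $d-pn$, so we may take
$d'=d-p(n-500)$.
\end{proof}

\section{The radial function and its phase}\label{sec:radial}
With $\log D(X)=\sum_{a=1}^{p-1}\log(1-\zeta^aX)$ and principal logarithms,
define
\[
 A(s)=\delta\int_0^n\log D(e^{-s\xi})\dd\xi,\qquad
 \mu=-A'(r),\qquad \sigma^2=A''(r),\qquad U=\sigma v.
\]
For $w\ge0$, let $R_w$ take the value $j\in\{0,\dots,p-1\}$ with probability
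$\pi_j=e^{-jw}/D(e^{-w})$, and let $K(w)$ be its variance. Then
\[
 \mu=\delta\int_0^n\xi\,\EE R_{r\xi}\dd\xi,\qquad
 \sigma^2=\delta\int_0^n\xi^2K(r\xi)\dd\xi .
\]
At $r=0$ this gives $\mu=N/(2p)$. Replacing $n$ by $\infty$ turns $A(s)$
into $c/s$, so
\begin{equation}\label{eq:infinite}
 \mu\le c/r^2,\qquad \sigma^2\le2c/r^3\qquad(r>0).
\end{equation}

\begin{lemma}\label{lem:variance}
We have $\delta K(w)\le2$, $K(w)\le w^{-2}$ and
$314\rho n^2\le\sigma^2\le\frac23n^3$. Moreover, $\sigma^2\ge42n^2$ in the
central range, and $r^2\sigma^2\ge41$ in the boundary range.
\end{lemma}
\begin{proof}
The formula $4K=\sinh^{-2}(w/2)-p^2\sinh^{-2}(pw/2)$ gives $K\le w^{-2}$.
With $X=e^{-w}$ one also has $D^2K=\sum_{i<j}(j-i)^2X^{i+j}$. For $p=5$ this
gives
\begin{align*}
 D^2(2-K)&=(1-X)^2(2+7X+14X^2+19X^3+14X^4+7X^5+2X^6),\\
 D^2(K-X-X^2)&=X^2(1-X)(1+6X+19X^2+20X^3+15X^4+9X^5+4X^6+X^7),
\end{align*}
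and for $p=3$ it gives
\[
 D^2(2-3K)=(1-X)^2(2+5X+2X^2),\quad D^2(3K-2X)=X(1-X)(1+9X+6X^2+2X^3).
\]
Hence $X+X^2\le\delta K\le2$ in both cases, and $\sigma^2\le\frac23n^3$.
By Jensen's inequality for the density $3u^2$, followed by the
arithmetic--geometric mean inequality,
\[
 \frac{\sigma^2}{n^3}\ge\int_0^1u^2(e^{-tu}+e^{-2tu})\dd u
 \ge\frac{e^{-3t/4}+e^{-3t/2}}3\ge4^{-1/3}\rho .
\]
Now $500\cdot4^{-1/3}>314$ and $314e^{-2}>42$.

In the boundary range, $r^2\sigma^2=L\int_0^tw^2\delta K(w)\dd w$. The
integral exceeds $0.83$, which suffices for $L\ge50$. If $L_0\le L\le50$,
then $t\ge10$. The integral then exceeds $2.2$ for $p=5$, and it exceeds
$3.9$ for $p=3$ because $3K\ge2X$.
\end{proof}

\begin{lemma}\label{lem:phase}
Let $\Phi=A(s)-A(r)+\ii\mu v$. In the boundary range,
\begin{equation}\label{eq:boundary-loss}
 \Rea\Phi\le-\frac{U^2}{2(1+y^2)}\qquad(|y|\le\sqrt3).
\end{equation}
In both ranges, $\Rea\Phi\le-0.3U^2$ on the principal arc, and
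\begin{equation}\label{eq:positive}
 \int_{|v|\le v_0}\Rea e^{\Phi}\dd U>1.45 .
\end{equation}
\end{lemma}
\begin{proof}
\emph{Decay in the boundary range.}
Write $\log D(X)=\sum_{m\ge1}\nu_mX^m/m$, where $\nu_m=1-p$ for $p\mid m$ and
$\nu_m=1$ otherwise. Termwise integration gives
\[
 -\Rea\Phi-\frac{U^2}{2(1+y^2)}=\delta L\sum_{m\ge1}\frac{\nu_m}{m^2}J(mt),
\]
where
\[
 J(T)=\int_0^Te^{-w}\Bigl(1-\cos yw-\frac{y^2w^2}{2(1+y^2)}\Bigr)\dd w,
 \qquad J(0)=J(\infty)=0 .
\]
For $0<|y|\le\sqrt3$, the integrand has the sign of
$\sinc^2(yw/2)-1/(1+y^2)$. Since $1/(1+y^2)>\pi^{-2}$, this changes sign just
once, from positive to negative. It is negative for $w\ge4$, because
$\sinc^2z\le1/(1+z^2/3)$. Thus $J\ge0$, and $J(mt)$ decreases for $m\ge2$.

The partial sums of $\sum_{m\ge2}\nu_m/m^2$ are positive. Indeed, the first
negative term is outweighed by $1/4$, and each later one by its $p-1$
predecessors. Abel summation proves \eqref{eq:boundary-loss}. For
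$|y|\le0.8$ it follows that $\Rea\Phi\le-0.3U^2$.

\emph{Decay in the central range.}
Let $\chi_w(\phi)=\EE e^{-\ii\phi(R_w-\EE R_w)}$, so that
$\Phi=\delta\int_0^n\log\chi_{r\xi}(v\xi)\dd\xi$. The numbers
$\omega_m=\sum_j\pi_j\pi_{j+m}$ decrease with $m$, and
$K=\sum_{m\ge1}m^2\omega_m$. From
$|\chi_w|^2=1-2\sum_{m\ge1}\omega_m(1-\cos m\phi)$ we get
\begin{equation}\label{eq:weights}
 -\log|\chi_w(\phi)|\ge\sum_{m=1}^{p-1}\omega_m(1-\cos m\phi).
\end{equation}
At $\phi=0.7$, the values of $1-\cos m\phi-0.3m^2\phi^2$ for $m=1,2,3,4$
exceed $0.08$, $0.24$, $0.18$ and $-0.41$. Their partial sums are positive,
so the right side of \eqref{eq:weights} is at least $0.3K\phi^2$. The same
holds for $|\phi|\le0.7$, since $(1-\cos m\phi)/\phi^2$ decreases on
$(0,0.7]$. Integration over $\xi$ gives $\Rea\Phi\le-0.3U^2$.

\emph{Positivity.}
Let $|U|\le1.7$. By Lemma~\ref{lem:variance} this interval lies in the
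principal arc, and
\[
 |\chi_{r\xi}(v\xi)-1|\le\tfrac12K(r\xi)\xi^2v^2<0.07 .
\]
Indeed, the middle term is at most $n^2v^2\le U^2/42$ in the central range,
and at most $y^2/2\le U^2/82$ in the boundary range. Therefore
$|\log\chi|\le1.04|\chi-1|$ and $|\Phi|\le0.52U^2<\pi/2$. In particular,
$\Rea e^\Phi>0$.

We also have $\Rea e^z\ge e^{-|z|}$ for $z=a+\ii b$ in the unit disk, because
\[
 -\log\cos b\le1-\sqrt{1-b^2}\le|z|-|a| .
\]
The first inequality follows by integrating $\tan b\le b/\sqrt{1-b^2}$.
Hence the integral in \eqref{eq:positive} is at least
\[
 \int_{0.52U^2\le1}e^{-0.52U^2}\dd U-\int_{|U|\ge1.7}e^{-0.3U^2}\dd U
 >2.07-0.62 .\qedhere
\]
\end{proof}

\section{The folded amplitude}\label{sec:amplitude}
Let $\Omega$ be the union of the sector $|X|\le1$, $|\arg X|\le0.7$ and the
disk $|X|\le e^{-2}$. For $X\in\Omega$ and $1\le a<p$,
\begin{equation}\label{eq:distance}
 |1-\zeta^aX|^{-1}\le1.16,
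\end{equation}
except that for $p=5$ one value of $a$ may need the bound $1.9$. On the disk
this is clear. On the sector, every $\zeta^aX$ is at an angle of at least
$2\pi/5$ from the positive axis, with at most one exception when $p=5$, and
$\sin(2\pi/5-0.7)>1/1.9$.

For $1\le h<p$, define, with principal powers,
\[
 \Lambda_h(X)=\prod_{a=1}^{p-1}\frac{(1-\zeta^{ha}X)^{e_a}}{(1-\zeta^{ha})^{e_a}},
 \qquad e_a=\delta\Bigl(\frac ap-\frac12\Bigr),\qquad
 \Gamma(X)=\sum_{h=1}^{p-1}\zeta^{-hd}\Lambda_h(X).
\]
The exponents are $\pm0.3,\pm0.1$ for $p=5$ and $\pm0.5$ for $p=3$. Since
$e_{p-a}=-e_a$, we have $\Lambda_h\Lambda_{p-h}=1$.

\begin{lemma}\label{lem:complex}
On $\Omega$ we have $\sum_h|\Lambda_h|\le M$,
$\sum_h|\Lambda_h'|\le1.16M$ and $|\Gamma''|\le14$.
\end{lemma}
\begin{proof}
Pair $a$ with $p-a$. By \eqref{eq:distance}, $|\Lambda_h|$ is at most
$3.8^{0.3}\,2.32^{0.1}$ for $p=5$ and $2.32^{0.5}$ for $p=3$. Both are below
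$1.63$, so $|\Lambda_h|+|\Lambda_{p-h}|\le1.63+1/1.63<2.25$.

By \eqref{eq:distance} again, the first two derivatives of $\log\Lambda_h$
are bounded by $1.15$ and $1.76$ for $p=5$, and by $1.16$ and $1.35$ for
$p=3$. Thus $|\Lambda_h'|\le1.16|\Lambda_h|$ and
$|\Lambda_h''|\le3.1|\Lambda_h|$.
\end{proof}

\begin{lemma}\label{lem:sign}
For $0\le\rho\le1$, the number $\Gamma(\rho)$ is real, and
\[
 \epsd\Gamma(\rho)\ge\kappa\rho^\ell,\qquad |\Gamma'(\rho)|\le2.4\kappa .
\]
If $\ell=1$, then $\Gamma(0)=0$.
\end{lemma}
\begin{proof}
Pairing conjugate factors shows that $\Lambda_h(\rho)=e^{\ii\vartheta_h(\rho)}$,
with $\vartheta_h$ real, $\vartheta_{p-h}=-\vartheta_h$ and $\vartheta_h(1)=0$.
For $0<k<p$ we have $\arg(1-\zeta^k)=\pi(k/p-\frac12)$ and
$\sum_ae_a\zeta^{ak}=-\frac{\ii\delta}2\cot(\pi k/p)$. Hence, with braces
denoting fractional parts,
\[
 \vartheta_h(0)=-\pi\sum_{a=1}^{p-1}e_a\bigl(\{ha/p\}-\tfrac12\bigr),\qquad
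 \vartheta_h'(\rho)=\frac{\delta}{2(1-\rho^p)}
 \sum_{m=1}^{p-1}\rho^{m-1}\cot\frac{\pi hm}p .
\]

Let $p=3$. The function $\psi=\vartheta_1+\pi/6$ has derivative
$\sqrt3/(2D)$, so it increases concavely from $0$ to $\pi/6$. Now
$\Gamma=2\cos(\psi-\pi/6-2\pi d/3)$. This is at least $\sqrt3$ for
$d\equiv0$ and at most $-1$ for $d\equiv1$. For $d\equiv2$ it equals
$-2\sin\psi\le-\rho$. Also $|\Gamma'|\le\sqrt3$.

Let $p=5$. Then $\vartheta_1(0)=-\pi/5$ and $\vartheta_2(0)=0$. The functions
$\psi_\pm=(\vartheta_1\pm\vartheta_2)/2+\pi/10$ satisfy
\[
 \psi_+'=\frac{1+\gamma\rho+\rho^2}{4D(\rho)\sin36^\circ},\qquad
 \psi_-'=\frac{1+\gamma^{-1}\rho+\rho^2}{4D(\rho)\sin72^\circ},\qquad
 \gamma=\frac{3-\sqrt5}2 .
\]
Both increase from $0$ to $\pi/10=18^\circ$. From
$1+\rho+\rho^2\le D\le1+3\rho+\rho^2$ we obtain $\psi_\pm'\le0.43$ and
$\psi_-'\ge0.229$. Therefore
\[
 |\Gamma'|\le2|\vartheta_1'|+2|\vartheta_2'|=4\max\psi_\pm'\le1.72,
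 \qquad \sin\psi_-\ge0.226\rho .
\]
The function $\psi_+$ is concave, because
\[
 \frac{D(\rho)}{1+\gamma\rho+\rho^2}
 =1+\frac{\rho}{1+\gamma\rho+\rho^2}\,(1-\gamma+\rho^2+\rho^3)
\]
increases. Hence $\sin\psi_+\ge\rho\sin18^\circ$. Finally,
\[
 \Gamma=4\cos(\psi_+-18^\circ-108^\circ d)\cos(\psi_--18^\circ+36^\circ d),
\]
and the two cosines obey the following bounds.
\[
 \begin{array}{c|ccccc}
 d\bmod5&0&1&2&3&4\\ \hline
 \text{first}&\ge\cos18^\circ&\le-\sin18^\circ&\le-\sin36^\circ
   &\ge\cos36^\circ&=\sin\psi_+\\
 \text{second}&\ge\cos18^\circ&\ge\cos36^\circ&\ge\sin18^\circ
   &=-\sin\psi_-&\le-\sin36^\circ
 \end{array}
\]
Both $4\sin18^\circ\sin36^\circ$ and $4(0.226)\cos36^\circ$ exceed $0.72$.
\end{proof}

The saddle equation will contain $\beta=\rho\Gamma'(\rho)/\Gamma(\rho)$.
This removes the linear term of the amplitude.

\begin{lemma}\label{lem:beta}
We have $|\beta-\ell|\le10\rho$. At $\rho=1$, replacing $d$ by $-d$ changes
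the sign of $\beta$. On the principal arc,
\[
 \Bigl|e^{\ii\beta nv}\frac{\Gamma(x)}{\Gamma(\rho)}-1\Bigr|\le0.071U^2 .
\]
\end{lemma}
\begin{proof}
Lemma~\ref{lem:sign} gives $|\beta|\le2.4\rho^{1-\ell}$. If $\ell=1$, then
$\Gamma(0)=0$, and Taylor's formula gives
$|\rho\Gamma'(\rho)-\Gamma(\rho)|\le7\rho^2$. So in both cases
$|\beta-\ell|\le10\rho$ and $|\beta(1-\beta)|\le24\rho$. The symmetry follows
from $\Lambda_h(1)=1$ and $\Lambda_{p-h}'(1)=-\Lambda_h'(1)$.

Put $\phi=nv$. The segment from $\rho$ to $x=\rho e^{-\ii\phi}$ lies in
$\Omega$, so
\[
 \Bigl|\frac{\Gamma(x)}{\Gamma(\rho)}-(1-\beta+\beta e^{-\ii\phi})\Bigr|
 \le\frac{7\rho^2\phi^2}{\kappa\rho}\le10\rho\phi^2 .
\]
The function $e^{\ii\beta\phi}(1-\beta+\beta e^{-\ii\phi})$ equals $1$ at
$\phi=0$, and its derivative has modulus at most $|\beta(1-\beta)\phi|$. It
therefore differs from $1$ by at most $12\rho\phi^2$. By
Lemma~\ref{lem:variance}, $22\rho\phi^2\le22U^2/314$.
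\end{proof}

\section{Subtraction and local expansions}\label{sec:local}
In the boundary range, put $\tau=e^{A(s)-c/s}$. For $0\le h<p$, define
\[
 H_h=\begin{cases}
 \zeta^{-hd}F_n(q_h)&\text{in the central range},\\
 \zeta^{-hd}F_\infty(q_h)\bigl(T_n(q_h)-\ell\tau\bigr)
   &\text{in the boundary range},
 \end{cases}
 \qquad H^*=\sum_{h=1}^{p-1}H_h .
\]
Since $\tau$ does not depend on $h$, the subtracted terms add up to zero by
\eqref{eq:vanish}. In both ranges, Cauchy's formula therefore reads
\begin{equation}\label{eq:cauchy}
 f_d(n)=\frac1{2\pi p}\int_{-\pi}^{\pi}(H_0+H^*)\,e^{ds/p}\dd v .
\end{equation}

We use the transformation law of Dedekind's function
$\eta(z)=e^{\pi\ii z/12}(e^{2\pi\ii z};e^{2\pi\ii z})_\infty$
\cite[Theorem 3.4]{Apostol}. For integers with $am-bk=1$ and $k>0$,
\begin{equation}\label{eq:eta}
 \eta\Bigl(\frac{az+b}{kz+m}\Bigr)=\epsilon\sqrt{-\ii(kz+m)}\,\eta(z),
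\end{equation}
where $|\epsilon|=1$ and $\epsilon$ does not depend on $z$.

\begin{lemma}\label{lem:local}
We have
\[
 \frac{|e^{-A(s)}H^*-\Gamma(x)|}{|\Gamma(\rho)|}\le
 \begin{cases}
 0.2&\text{in the central range, for }|v|\le v_0,\\
 0.2+0.16y^2&\text{in the boundary range, for }|y|\le\sqrt3.
 \end{cases}
\]
\end{lemma}
\begin{proof}
The error formulas for linear interpolation and for the trapezoidal rule give
\[
 g(\alpha)=\int_0^1g+(\alpha-\tfrac12)\bigl(g(1)-g(0)\bigr)
 +\int_0^1\Bigl[\tfrac12\xi(1-\xi)-\min(\xi,\alpha)+\alpha\xi\Bigr]g''(\xi)\dd\xi .
\]
For $\frac15\le\alpha\le\frac45$, the bracket has modulus at most
$\frac12\alpha(1-\alpha)$. Let $h\ne0$. Apply the formula with $\alpha=a/p$ to
$g(\xi)=\delta\log(1-\zeta^{ha}e^{-s\xi})$ on each unit subinterval of an
interval $I$, and sum over $a$. The total error is at most
\begin{equation}\label{eq:EM}
 |s|^2\int_I\sum_{a=1}^{p-1}\frac{\delta a(p-a)}{2p^2}\,
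 \frac{e^{-r\xi}}{|1-\zeta^{ha}e^{-s\xi}|^2}\dd\xi .
\end{equation}
The weights are $0.08,0.12,0.12,0.08$ or $\frac13,\frac13$. Their sum is $2/p$.

\emph{Central range.}
With $I=[0,n]$ we obtain $F_n(q_h)=e^{A(s)+E_h}\Lambda_h(x)$. By
\eqref{eq:distance} and \eqref{eq:EM},
\[
 |E_h|\le0.9|s|^2\int_0^ne^{-r\xi}\dd\xi
 \le0.9\cdot\frac{4.49}n\cdot\frac{e^2-1}2\,\rho<0.026\rho .
\]
The relative error is thus at most $0.027M/\kappa<0.2$.

\emph{Boundary range.}
With $I=[n,\infty)$ we obtain
\[
 T_n(q_h)=\tau e^{E_h}\frac{\Lambda_h(x)}{\Lambda_h(0)},\qquad
 |E_h|\le\frac2p\,\frac{|s|^2\rho}{r(1-\rho)}
 \le\frac{2.32(1+y^2)\rho}{pL_0}<0.035 .
\]
Now let $z=(h+\ii s/2\pi)/p$, so that $q_h=e^{2\pi\ii z}$. Apply
\eqref{eq:eta} to $z$ with $(k,m)=(p,-h)$, and to $pz$ with $(k,m)=(1,-h)$.
The two square roots agree, and the images are $a/p+2\pi\ii/(ps)$ and
$2\pi\ii/s$ modulo integers. Hence
\[
 F_\infty(q_h)=C_h\,e^{c/s-s/(p^2+p)}F_\infty\bigl(\zeta^ae^{-4\pi^2/(ps)}\bigr)
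\]
for a constant $C_h$. Taking $I=[0,\infty)$ and real $s\to0$ in
\eqref{eq:EM} shows that $C_h=\Lambda_h(0)$.

For $|y|\le\sqrt3$ we have $|s|\le2/L_0$, and the last argument of $F_\infty$
has modulus below $e^{-37}$. Thus
$F_\infty(q_h)=\Lambda_h(0)e^{c/s}(1+\epsilon_h)$, where $|\epsilon_h|\le0.004$
for $p=5$ and $|\epsilon_h|\le0.014$ for $p=3$. Since $\ell\Gamma(0)=0$,
\[
 e^{-A(s)}H^*-\Gamma(x)=\sum_{h=1}^{p-1}\zeta^{-hd}
 \Bigl[(1+\epsilon_h)(e^{E_h}-1)\Lambda_h(x)
 +\epsilon_h\bigl(\Lambda_h(x)-\ell\Lambda_h(0)\bigr)\Bigr].
\]
Because of the subtraction, the last term carries the factor $\rho^\ell$.
Indeed, Lemma~\ref{lem:complex} gives
\begin{equation}\label{eq:subtracted}
 \sum_{h=1}^{p-1}|\Lambda_h(x)-\ell\Lambda_h(0)|\le1.16M\rho^\ell .
\end{equation}
For both values of $p$, the relative error is therefore at most
\[
 \frac M\kappa\Bigl[1.04\,\frac{2.32(1+y^2)}{pL_0}+1.16\max_h|\epsilon_h|\Bigr]
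 \le0.16(1+y^2)+0.04 .\qedhere
\]
\end{proof}

\section{The complementary arcs}\label{sec:minor}
We now bound all of \eqref{eq:cauchy} except the integral of $H^*$ over the
principal arc. The aim is to prove, in both ranges, that
\begin{equation}\label{eq:rest}
 \mathcal R:=\frac{\sigma}{e^{A(r)}|\Gamma(\rho)|}
 \Bigl(\int_{-\pi}^{\pi}|H_0|\dd v+\int_{v_0\le|v|\le\pi}|H^*|\dd v\Bigr)<0.21 .
\end{equation}

\subsection{The central range}
\begin{lemma}\label{lem:majorant}
There are nonnegative increasing functions $g_1,\dots,g_{p-2}$ on $(0,1]$
such that
\[
 \log|1-Xe^{\ii\phi}|\le\frac{\log D(X)}{p-1}
 -\sum_{m=1}^{p-2}g_m(X)\Bigl(\cos m\phi+\frac1{p-1}\Bigr)
\]
for all real $\phi$. They satisfy $\delta g_1(X)\ge X-X^4$. The sum
$\delta\sum_mg_m(1)$ is at most $0.8$ for $p=5$ and equals $1$ for $p=3$.
\end{lemma}
\begin{proof}
Let $\Pi(u)=u^2+u-1$ for $p=5$ and $\Pi(u)=u+1$ for $p=3$. For $u>2$,
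\[
 \frac1{u-2\cos\phi}\ge\frac{1-\Pi(2\cos\phi)^2/\Pi(u)^2}{u-2\cos\phi}
 =\frac1{\Pi(u)^2}\Bigl(B_0(u)+2\sum_{m=1}^{p-2}B_m(u)\cos m\phi\Bigr).
\]
Here $(B_1,B_2,B_3)=(u^2+2u+2,\,u+2,\,1)$ for $p=5$, and $B_1=1$ for $p=3$.
Equality holds at the nodes $\phi=2\pi a/p$, $1\le a<p$, over which
$\cos m\phi$ has mean $-1/(p-1)$.

Subtract from each side its mean over the nodes, and integrate in $u$ from
$X+1/X$ to $\infty$. Since $|1-Xe^{\ii\phi}|^2=X(X+1/X-2\cos\phi)$, this gives
the inequality with
\[
 g_m(X)=\int_{X+1/X}^\infty\frac{B_m(u)}{\Pi(u)^2}\dd u .
\]
For $p=3$ we get $3g_1=3X/D(X)\ge X$. For $p=5$, the function $B_1/\Pi^2$ is
the derivative of $-(u+1)/\Pi$, so $g_1=(X+X^2+X^3)/D(X)\ge X-X^4$ and
$g_1(1)=0.6$. Finally $B_2+B_3\le\Pi'$ for $u\ge2$, so
$g_2(1)+g_3(1)\le1/\Pi(2)=0.2$.
\end{proof}

\begin{lemma}\label{lem:central-minor}
In the central range, for all $|v|\le\pi$,
\[
 |F_n(q_h)|\le15e^{A(r)}\times
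 \begin{cases}
 e^{-0.039n},&h=0,\\
 e^{-0.035n\min(n|v|,\,1.2)^2},&h\ne0.
 \end{cases}
\]
\end{lemma}
\begin{proof}
For $\xi\ge0$, let
\[
 \Psi_\theta(\xi)=\sum_{1\le k\le p\xi,\ p\nmid k}\Bigl(\cos k\theta+\frac1{p-1}\Bigr).
\]
For $|\theta|\le\pi$ we have
$|1/(2\sin\frac\theta2)-1/\theta|\le\frac12-\frac1\pi$. The formula for the
Dirichlet kernel therefore gives
\[
 \Bigl|\frac12+\sum_{1\le k\le\xi}\cos k\theta-\xi\sinc(\xi\theta)\Bigr|
 \le1-\frac1\pi .
\]
Let $\theta'\in[-\pi,\pi]$ be congruent to $p\theta$ modulo $2\pi$. The sum
$\Psi_\theta(\xi)$ has at least $(p-1)(\xi-1/p)$ terms, so
\[
 \Psi_\theta(\xi)\ge\xi+p\xi\sinc(p\xi\theta)-\xi\sinc(\xi\theta')
 -2+\frac2\pi-\frac1p .
\]
If $|\theta|\le\pi/p$, take $\theta'=p\theta$ and use $\sinc>-0.2173$ and
$p-1\le4$. If $|\theta|\ge\pi/p$, the second term is at least $-p/\pi$. With
$C=2+(p-2)/\pi+1/p$, we obtain
\begin{equation}\label{eq:Psi}
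 \Psi_\theta(\xi)+C\ge
 \begin{cases}
 0.13\xi,&|\theta|\le\pi/p,\\
 \xi\bigl(1-\sinc(\xi\theta')\bigr),&\pi/p\le|\theta|\le\pi.
 \end{cases}
\end{equation}
In particular, $\Psi_\theta\ge-C$ for every real $\theta$.

Take $\theta=\arg q_h$, so that $|\theta'|=|v|$. The first line of
\eqref{eq:Psi} applies for $h=0$, and the second for $h\ne0$. Put
$\phi=\min(n|v|,1.2)$. For $\xi\le n$,
\[
 \xi\bigl(1-\sinc(\xi v)\bigr)\ge\xi\bigl(1-\sinc(\xi\phi/n)\bigr)
 \ge0.464\,\frac{\phi^2\xi^3}{3n^2}.
\]
Now apply Lemma~\ref{lem:majorant} to every factor of $F_n(q_h)$. By
\eqref{eq:convex}, the terms containing $\log D$ contribute at most $A(r)$.
Hence
\[
 A(r)-\log|F_n(q_h)|\ge
 \delta\sum_{m=1}^{p-2}\int_0^ng_m(e^{-r\xi})\dd\Psi_{m\theta}(\xi).
\]
The weights are nonnegative and do not increase with $\xi$. Integration by
parts thus allows us to insert the lower bounds for $\Psi_{m\theta}$. For
$m\ge2$ we use only $-C$. The constants cost at most
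$C\delta\sum_mg_m(1)<2.66<\log15$.

Since $\delta g_1(e^{-tu})\ge\delta g_1(e^{-2u})\ge e^{-2u}-e^{-8u}$, the gain
from $m=1$ is at least
\[
 0.13n\int_0^1(e^{-2u}-e^{-8u})\dd u\qquad\text{or}\qquad
 0.464n\phi^2\int_0^1u^2(e^{-2u}-e^{-8u})\dd u ,
\]
according as $h=0$ or $h\ne0$. These integrals exceed $0.3$ and $0.076$.
\end{proof}

In this range,
$\sigma/|\Gamma(\rho)|\le\sqrt{2/3}\,e^2n^{3/2}/0.72<8.4n^{3/2}$. Use
$\int_{|\phi|\ge a}e^{-b\phi^2}\dd\phi\le e^{-ba^2}/(ab)$ with $a=0.7$ and
$b=0.035n$. Lemma~\ref{lem:central-minor} then gives
\[
 \mathcal R\le126n^{3/2}\Bigl(\frac{4e^{-0.01715n}}{0.0245n^2}
 +8\pi e^{-0.0504n}+2\pi e^{-0.039n}\Bigr).
\]
The three contributions decrease for $n\ge500$. At $n=500$ they are below
$0.174$, $0.001$ and $0.031$. This proves \eqref{eq:rest} in the central range.

\subsection{The boundary range}
\begin{lemma}\label{lem:modular-minor}
In the boundary range, if $h=0$ or $|y|\ge\sqrt3$, then
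$|F_\infty(q_h)|\le1.3e^{\pi^2\delta L/24}$.
\end{lemma}
\begin{proof}
Let $z=(h+\ii s/2\pi)/p$. Let $Y_1$ and $Y_2$ be the largest imaginary parts
in the $\mathrm{SL}_2(\mathbb Z)$-orbits of $z$ and $pz$. Both are at least
$\sqrt3/2$. By \eqref{eq:eta}, the function $(\Ima z)^{1/4}|\eta(z)|$ is
constant on orbits. At height $Y\ge\sqrt3/2$, its ratio to
$G(Y)=Y^{1/4}e^{-\pi Y/12}$ lies between $0.995$ and $1.005$. Therefore
\begin{equation}\label{eq:heights}
 |F_\infty(q_h)|^{1/\delta}\le1.011\,p^{1/4}\,G(Y_1)/G(Y_2).
\end{equation}
Since $G\le0.77$, this gives $|F_\infty(q_h)|\le1.3e^{\pi\delta Y_2/12}$.

The orbit of $pz$ contains $z'=\ii s/2\pi$, and $|\Rea z'|\le\frac12$. Its
heights are $\Ima z'/|kz'+m|^2$ for coprime $k,m$. Those with $|k|=1$ have
maximum $2\pi L/(1+y^2)$, and all others are at most $\pi L/2$. If
$|y|\ge\sqrt3$, then $Y_2\le\pi L/2$, as required.

If $h=0$ and $|y|\le\sqrt3$, then $Y_2=2\pi L/(1+y^2)>1$ and
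$Y_1\ge\Ima(-1/z)=pY_2$. As $G$ decreases on $[1,\infty)$,
\eqref{eq:heights} gives the stronger bound $|F_\infty(q_0)|<3$.
\end{proof}

First consider $H^*$ on $0.8\le|y|\le\sqrt3$. By Lemma~\ref{lem:local} and
\eqref{eq:subtracted}, $|H^*|\le8|e^{A(s)}\Gamma(\rho)|$ there. Put
$\lambda=r\sigma\ge\sqrt{41}$. By \eqref{eq:boundary-loss}, this part of
$\mathcal R$ is at most $15\lambda e^{-0.195\lambda^2}<0.04$.

Lemma~\ref{lem:modular-minor} applies to all the remaining terms. We have
\[
 -\int_n^\infty\log(1-e^{-r\xi})\dd\xi=L\Li(\rho)\le1.04\rho L .
\]
It follows that $A(r)\ge cL-1.04\delta\rho L$. Using \eqref{eq:convex}, it
also follows that $|\log T_n(q_h)|$ and $|\log\tau|$ are at most
$Z=1.04\delta(p-1)\rho L$. Hence $|T_n(q_h)-\ell\tau|\le(2Z)^\ell e^Z$, and the
factor $\rho^\ell$ again cancels against $|\Gamma(\rho)|\ge\kappa\rho^\ell$.
By \eqref{eq:infinite}, the remaining terms contribute at most
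\[
 2\pi\sqrt{2cL^3}\cdot1.3p\cdot\frac{2.08\delta(p-1)L}{\kappa}\,e^{-\Delta L}
 \le800L^{5/2}e^{-\Delta L},\qquad
 \Delta=c-\frac{\pi^2\delta}{24}-1.04\delta p\rho .
\]
Now $\rho\le\min(e^{-2},e^{-500/L})$, which gives the following lower bounds.
\[
 \begin{array}{c|ccc}
 L&[L_0,50]&[50,125]&[125,\infty)\\ \hline
 \Delta\ge&0.9\ (p=5),\quad 2\ (p=3)&0.8&0.2
 \end{array}
\]
On each interval the resulting bound decreases with $L$, and at the left
endpoint it is below $0.05$. Thus $\mathcal R<0.09$, and \eqref{eq:rest} is
proved.

\section{Choice of the saddle and completion of the analytic proof}
\label{sec:assembly}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We look for $r\in[0,1/L_0]$ satisfying
\begin{equation}\label{eq:saddle}
 d/p=\mu+n\beta .
\end{equation}
At $r=0$ we have $\mu=N/(2p)$. By Lemma~\ref{lem:beta}, the quantity
$d/p-\mu-n\beta$ then changes sign under $d\mapsto N-d$. After this
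reflection, if necessary, we may assume that $d/p\le\mu+n\beta$ at $r=0$.

If $d/p\le\ell n+500$, Lemma~\ref{lem:edge} gives the conclusion. Otherwise,
at $r=1/L_0$, \eqref{eq:infinite} and Lemma~\ref{lem:beta} give
\[
 \mu+n\beta\le cL_0^2+\ell n+10ne^{-n/L_0}<\ell n+500<d/p .
\]
By continuity, \eqref{eq:saddle} has a solution. Fix one.

On the principal arc we now have
\[
 \frac{H^*e^{ds/p}}{e^{A(r)+dr/p}\,\Gamma(\rho)}=e^{\Phi}W,\qquad
 W=e^{\ii\beta nv}\,\frac{e^{-A(s)}H^*}{\Gamma(\rho)} .
\]
In the boundary range, $y^2\le U^2/41$. So in both ranges
Lemmas~\ref{lem:beta} and~\ref{lem:local} give $|W-1|\le0.2+0.075U^2$. Take
real parts in \eqref{eq:cauchy}, and apply Lemma~\ref{lem:phase} and
\eqref{eq:rest}:
\begin{align*}
 \frac{2\pi p\,\sigma f_d(n)}{e^{A(r)+dr/p}\,\Gamma(\rho)}
 &\ge\int_{|v|\le v_0}\Rea e^\Phi\dd U
  -\int_{\mathbb R}(0.2+0.075U^2)e^{-0.3U^2}\dd U-\mathcal R\\
 &>1.45-1.06-0.21>0 .
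\end{align*}
Thus $f_d(n)$ has the sign of $\Gamma(\rho)$, which is $\epsd$ by
Lemma~\ref{lem:sign}.
\end{proof}

\section{The finite calculation}\label{sec:exact}
Proposition~\ref{prop:finite} says that the following Python program prints
\texttt{True True}.
\begin{verbatim}
def check(p, delta):
    f = [1]
    for n in range(1, 501):
        for k in list(range(p*n - p + 1, p*n)) * delta:
            f = [a - b for a, b in zip(f + [0]*k, [0]*k + f)]
        if any((a > 0 if d % p else a < 0) for d, a in enumerate(f)):
            return False
    return True
print(check(5, 1), check(3, 3))
\end{verbatim}
Python integers are exact, so no capacity or rounding argument is needed.
The program performs about $4\cdot10^9$ subtractions.

We have not executed it. The same coefficients were computed in exact
arithmetic by Ma \cite{Ma}, who reports complete records for $1\le n\le500$
with no sign violation: one run for $S_n$ and two separate implementations
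for $P_n^3$. This outcome is the only statement of \cite{Ma} on which
Theorem~\ref{thm:both} depends here, and Theorem~\ref{thm:main} does not use
it. The proof in \cite{Ma} also requires $S_n$ for $501\le n\le1749$, where
the result is confirmed by the author but no full output is supplied.
Omitting that interval reduces the number of coefficient positions of $S_n$
to be covered from about $1.8\cdot10^{10}$ to about $4.2\cdot10^8$.

\end{document}
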